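\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A pathwise proof of SHC asymptotics]{A pathwise proof of the spectral heat content asymptotics for isotropic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral heat content; isotropic processes; erosion; Lipschitz boundary}

\begin{document}

\begin{abstract}
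The spectral heat content $Q^X_\Omega(t)$ is the integral, over all starting points in $\Omega\subset\R^d$, of the probability that the process $X$ stays in $\Omega$ up to time $t$. Sarkar showed that, for a translation invariant isotropic process with negligible tails and a bounded $C^{1,1}$ open set, $\Vol(\Omega)-Q^X_\Omega(t)$ is asymptotic as $t\downarrow0$ to the perimeter of $\Omega$ times the expected truncated supremum of one coordinate of $X$. We give a short, self-contained proof. We fix the path and compute, by Fubini's theorem, the volume of the set of starting points from which it leaves $\Omega$. This gives the upper and lower bounds at once. It also applies to Lipschitz boundaries, and so settles the $C^{1,\kappa}$ case left open by Sarkar.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Main result}
Consider a c\`adl\`ag process $X=(X_t)_{t\ge0}$ in $\R^d$, $d\ge1$, whose law when started at $x$ is $\P_x$. Its \emph{spectral heat content} (SHC) in a bounded open set $\Omega$ is
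\[
Q^X_\Omega(t)=\int_\Omega\P_x(\tau^X_\Omega>t)\,dx,
\qquad \tau^X_\Omega=\inf\{s\ge0:X_s\notin\Omega\}.
\]
We call $X$ \emph{translation invariant} if $\P_x$ is the law of $x+X$ under $\P_0$ for every $x$, and \emph{isotropic} if $UX$ and $X$ have the same law under $\P_0$ for every orthogonal matrix $U$. The Markov property is not required. With $X^{(1)}$ the first coordinate of $X$, put
\[
\overline X^{(1)}_t=\sup_{0\le s\le t}X^{(1)}_s,
\qquad \mu(t)=\E_0\big[\overline X^{(1)}_t\wedge1\big].
\]
The following tail condition, in which $\mu(t)>0$ for $t>0$ is understood, is the one used in \cite{Sarkar2025}.

\begin{assumption}\label{assump}
For each $\delta>0$, $\P_0\big(\overline X^{(1)}_t>\delta\big)/\mu(t)\to0$ as $t\downarrow0$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that $X$ is translation invariant, isotropic, and satisfies Assumption~\ref{assump}. If $\Omega\subset\R^d$ is bounded and open with $C^{1,1}$ boundary, or more generally with Lipschitz boundary, then
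\[
\lim_{t\downarrow0}\frac{\Vol(\Omega)-Q^X_\Omega(t)}{\mu(t)}=\Per(\Omega).
\]
\end{theorem}

\begin{remark}
The $C^{1,1}$ case is due to Sarkar \cite[Theorem~1.1]{Sarkar2025}. Whether the limit persists for $C^{1,\kappa}$ boundaries, $0<\kappa<1$, is recorded as open in \cite[Section~1.3]{Sarkar2025}. Such boundaries are Lipschitz, so the answer is affirmative.
\end{remark}

\subsection{Previous works}
For Brownian motion the first order asymptotics go back to van den Berg and Davies \cite{BergDavies}, and the next term to van den Berg and Le Gall \cite{BergLeGall}. Park and Song \cite{ParkSong} treated isotropic stable processes. Kobayashi and Park \cite{KP2024,KP2025} treated wider classes of isotropic L\'evy processes as well as Gaussian processes, and Lee and Park \cite{LeePark} treated symmetric L\'evy processes. All these results ask for a boundary of class at least $C^{1,1}$.

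Sarkar \cite{Sarkar2025} reduced the requirements on an isotropic process to Assumption~\ref{assump}, and later carried his method over to Carnot groups \cite{Sarkar2026}. His proof has two halves. For the lower bound he finds the asymptotics of a version of the SHC for smooth functions, and then uses mollification and lower semicontinuity of the variation. For the upper bound he uses the $C^{1,1}$ regularity of the signed distance function, the coarea formula, and continuity of the area of level sets.

Two ideas used below come from elsewhere. The first is to write a heat loss as the expected volume of a set swept out by the path. This is the classical Wiener sausage viewpoint; see Spitzer \cite{Spitzer}. The second is that dilating a set by a small set $K$ changes its volume, to first order, by the boundary integral of the support function of $K$. For $K=rK_0$, with $K_0$ fixed and $r\downarrow0$, Kiderlen and Rataj proved this for gentle sets \cite[Corollary~2]{KR2006}, and for sets of finite perimeter when $K_0$ is finite \cite{KR2018}. The latter paper also averages the formula over rotations. Chambolle, Lisini and Lussardi \cite{CLL} studied the case of a convex body $K_0$. Lemma~\ref{lem:erosion} below is a form of this known formula, applied to the complement of $\Omega$, with an error that is uniform in the shape of $K$.

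\subsection{Our contribution}
We integrate over the starting point before taking the expectation. Let $K$ be the range of the path up to time $t$. Near the boundary, $\Omega$ is the region under a graph, and on each vertical line the points $x\in\Omega$ with $x+K\not\subset\Omega$ form a single interval whose length can be written down exactly. Linearizing the graph turns this length into the support function of $K$ in the normal direction. By isotropy, the support function has the law of $\overline X^{(1)}_t$ in every direction, and the theorem follows.

The tools are a partition of unity, Fubini's theorem and a first order Taylor expansion. No distance function, ball condition, tube formula, coarea formula or mollification is needed, and the proof uses no result from the papers above.

Section~\ref{sec:examples} gives examples and Section~\ref{sec:prelim} fixes notation for the boundary. The proof consists of one deterministic lemma in Section~\ref{sec:erosion} and its averaging in Section~\ref{sec:proof}.

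\section{Examples}\label{sec:examples}
Let $X$ be translation invariant, isotropic and self-similar of index $H>0$, and suppose that $m=\E_0[\overline X^{(1)}_1]\in(0,\infty)$. As $t\downarrow0$,
\[
t^{-H}\mu(t)=\E_0\big[\overline X^{(1)}_1\wedge t^{-H}\big]\to m,
\]
while integrability of $\overline X^{(1)}_1$ gives
\[
t^{-H}\P_0\big(\overline X^{(1)}_t>\delta\big)
=t^{-H}\P_0\big(\overline X^{(1)}_1>\delta t^{-H}\big)\to0.
\]
So Assumption~\ref{assump} holds, and every bounded open set with Lipschitz boundary satisfies
\[
Q^X_\Omega(t)=\Vol(\Omega)-m\,\Per(\Omega)\,t^H+o(t^H).
\]
This covers standard Brownian motion, where $H=1/2$ and $m=\sqrt{2/\pi}$, fractional Brownian motion, and the isotropic $\alpha$-stable processes with $1<\alpha<2$.

Since Assumption~\ref{assump} does not involve $\Omega$, the further L\'evy, Gaussian, fractional stable and time-changed examples in \cite[Section~2]{Sarkar2025} also extend to Lipschitz boundaries.

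\section{Preliminaries: Boundary charts and perimeter}\label{sec:prelim}
A bounded open set $\Omega$ has \emph{Lipschitz boundary} if $\partial\Omega$ is covered by open sets $V$, called \emph{charts}, with the following property. In suitable orthonormal coordinates $x=(z,u)\in\R^{d-1}\times\R$,
\begin{equation}\label{eq:chart}
\Omega\cap V=\{(z,u):u<g(z)\}\cap V
\end{equation}
for some Lipschitz function $g:\R^{d-1}\to\R$. The boundary is $C^{1,\kappa}$, $0<\kappa\le1$, if $\nabla g$ can in addition be taken $\kappa$-H\"older continuous. When $d=1$, the space $\R^{d-1}$ is a single point of mass one.

Write $\sigma$ for the $(d-1)$-dimensional Hausdorff measure on $\partial\Omega$ and $\nu$ for the outer unit normal, which is defined $\sigma$-almost everywhere. We use the following textbook facts \cite[Chapters~2 and~3]{AFP}. The perimeter is $\Per(\Omega)=\sigma(\partial\Omega)<\infty$, and at the boundary points $(z,g(z))$ of a chart,
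\begin{equation}\label{eq:surface}
\nu=\frac{N(z)}{|N(z)|},\qquad d\sigma=|N(z)|\,dz,
\qquad\text{where } N(z)=(-\nabla g(z),1).
\end{equation}

\section{The erosion functional}\label{sec:erosion}
For a bounded set $K\subset\R^d$ containing $0$, define
\[
r_K=\sup_{y\in K}|y|,\qquad
h_K(a)=\sup_{y\in K}\langle y,a\rangle,\qquad
A_K=\{x\in\Omega:x+K\not\subset\Omega\}.
\]
Thus $A_K$ is the part of $\Omega$ removed by erosion with $K$. The support function $h_K$ is positively homogeneous, and $0\le h_K(a)\le r_K|a|$.

\begin{lemma}\label{lem:erosion}
Let $\Omega$ be a bounded open set with Lipschitz boundary. For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that
\[
\Big|\Vol(A_K)-\int_{\partial\Omega}h_K(\nu)\,d\sigma\Big|\le\varepsilon\,r_K
\]
for all sets $K$ with $0\in K$ and $r_K\le\delta$.
\end{lemma}

\begin{proof}
Write $r=r_K$. We may assume $r>0$, since otherwise both terms vanish. All error terms below depend on $K$ only through $r$.

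Choose finitely many smooth functions $\chi$ with values in $[0,1]$, each compactly supported in a chart, whose sum equals $1$ near $\partial\Omega$. Every point of $A_K$ is within distance $r$ of $\partial\Omega$, so for small $r$ the sum equals $1$ on $A_K$. It is therefore enough to show, for each $\chi$, that
\begin{equation}\label{eq:local}
\int_{A_K}\chi\,dx=\int_{\partial\Omega}\chi\,h_K(\nu)\,d\sigma+o(r).
\end{equation}

We work in the coordinates \eqref{eq:chart} of a chart $V\supset\supp\chi$. Let $L$ be the Lipschitz constant of $g$, and let $D$ be the projection of $\supp\chi$ on $\R^{d-1}$. Take $r$ so small that $\supp\chi+K\subset V$. Then a point $(z,u)\in\supp\chi$ lies in $A_K$ exactly when $u<g(z)$ and $u+v\ge g(z+w)$ for some $(w,v)\in K$. Except possibly at the lower endpoint, this says that
\[
g(z)-\ell(z)<u<g(z),\qquad\text{where }
\ell(z)=\sup_{(w,v)\in K}\big(v+g(z)-g(z+w)\big).
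\]
The function $\ell$ is Lipschitz, and $0\le\ell\le(1+L)r$. As $\chi$ is also Lipschitz, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{A_K}\chi\,dx=\int_D\int_{g(z)-\ell(z)}^{g(z)}\chi(z,u)\,du\,dz
=\int_D\chi(z,g(z))\,\ell(z)\,dz+O(r^2).
\end{equation}

Now $h_K(N(z))=\sup_{(w,v)\in K}\big(v-\langle\nabla g(z),w\rangle\big)$. Comparing the two suprema,
\[
|\ell(z)-h_K(N(z))|\le\rho(z,r):=\sup_{|w|\le r}\big|g(z+w)-g(z)-\langle\nabla g(z),w\rangle\big|.
\]
We have $\int_D\rho(z,r)\,dz=o(r)$. Indeed, if $g$ is $C^{1,1}$, then $\rho=O(r^2)$ uniformly in $z$. If $g$ is only Lipschitz, then $\rho(z,r)/r$ is bounded by $2L$ and tends to $0$ wherever $g$ is differentiable. This is almost everywhere by Rademacher's theorem, so bounded convergence applies.

Hence we may replace $\ell(z)$ by $h_K(N(z))$ in the last integral of \eqref{eq:fubini} at a cost of $o(r)$. By \eqref{eq:surface} and the homogeneity of $h_K$, the resulting integral is $\int_{\partial\Omega}\chi\,h_K(\nu)\,d\sigma$. This proves \eqref{eq:local}.
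\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under $\P_0$, let $K=\{X_s:0\le s\le t\}$. This random set is bounded and contains $0$. Since the paths are right continuous and $\Omega$ is open, $\tau^X_\Omega\le t$ if and only if $X_s\notin\Omega$ for some $s\le t$. Translation invariance and Fubini's theorem (see Remark~\ref{rem:meas} for measurability) give
\begin{equation}\label{eq:loss}
\Vol(\Omega)-Q^X_\Omega(t)=\int_\Omega\P_0(x+K\not\subset\Omega)\,dx=\E_0\big[\Vol(A_K)\big].
\end{equation}

By isotropy, $h_K(\theta)$ has the law of $\overline X^{(1)}_t$ for every unit vector $\theta$. Hence
\begin{equation}\label{eq:mainterm}
\mu(t)\,\Per(\Omega)=\E_0\Big[\int_{\partial\Omega}\big(h_K(\nu)\wedge1\big)\,d\sigma\Big].
\end{equation}
Also $r_K\le\sum_{i=1}^d\big(h_K(e_i)+h_K(-e_i)\big)$, where $e_1,\dots,e_d$ is the standard basis. So for every $\delta>0$,
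\begin{equation}\label{eq:radius}
\E_0[r_K\wedge1]\le2d\,\mu(t),\qquad
\P_0(r_K>\delta)\le2d\,\P_0\Big(\overline X^{(1)}_t>\frac{\delta}{2d}\Big).
\end{equation}

Fix $\varepsilon>0$, take $\delta\in(0,1)$ from Lemma~\ref{lem:erosion}, and put $C=\Vol(\Omega)+\Per(\Omega)$. For every path,
\begin{equation}\label{eq:pathwise}
\Big|\Vol(A_K)-\int_{\partial\Omega}\big(h_K(\nu)\wedge1\big)\,d\sigma\Big|
\le\varepsilon\,(r_K\wedge1)+C\,\mathbf 1_{\{r_K>\delta\}}.
\end{equation}
If $r_K\le\delta$, the truncations have no effect and this is the lemma. If $r_K>\delta$, it holds because both terms on the left lie in $[0,C]$. Taking expectations and using \eqref{eq:loss}--\eqref{eq:radius}, we obtain
\[
\big|\Vol(\Omega)-Q^X_\Omega(t)-\mu(t)\Per(\Omega)\big|
\le2d\,\varepsilon\,\mu(t)+2d\,C\,\P_0\Big(\overline X^{(1)}_t>\frac{\delta}{2d}\Big).
\]
Divide by $\mu(t)$, let $t\downarrow0$ using Assumption~\ref{assump}, and then let $\varepsilon\downarrow0$.
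\end{proof}

\begin{remark}\label{rem:meas}
The joint measurability needed in \eqref{eq:loss} can be bypassed as follows. Let $K'=\{X_{qt}:q\in\mathbb Q\cap[0,1]\}$ and let $K''$ be its closure. Right continuity gives $K'\subset K\subset K''$, and the three sets have the same radius and support function. The events $\{x+K'\not\subset\Omega\}$ and
\[
\{x+K''\not\subset\Omega\}=\Big\{\inf_{q\in\mathbb Q\cap[0,1]}\dist(x+X_{qt},\Omega^c)=0\Big\}
\]
are jointly measurable in $x$ and the path. So $\Vol(\Omega)-Q^X_\Omega(t)$ lies between $\E_0[\Vol(A_{K'})]$ and $\E_0[\Vol(A_{K''})]$, and \eqref{eq:pathwise} applies to both $K'$ and $K''$.
\end{remark}

\begin{remark}
The proof also gives a rate. If $\partial\Omega$ is $C^{1,\kappa}$ with $0<\kappa\le1$, then $\rho(z,r)=O(r^{1+\kappa})$ uniformly in $z$. The left side of \eqref{eq:pathwise} is then at most a constant times $(r_K\wedge1)^{1+\kappa}$. Bounding $r_K$ by $2d\max_{i,\pm}h_K(\pm e_i)$ and taking expectations yields
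\[
\big|\Vol(\Omega)-Q^X_\Omega(t)-\mu(t)\Per(\Omega)\big|
\le C_\Omega\,\E_0\Big[\big(\overline X^{(1)}_t\wedge1\big)^{1+\kappa}\Big]
\]
for all $t>0$, with $C_\Omega$ depending only on $\Omega$ and $\kappa$. This holds for every translation invariant isotropic process, whether or not it satisfies Assumption~\ref{assump}.
\end{remark}

\end{document}
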